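\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc, osf]{mathpazo}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\CC{\mathbf{C}}
\def\GG{\mathbf{G}}
\def\PP{\mathbf{P}}
\def\RR{\mathbf{R}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\sHom{\mathcal{H}om}

\title{Schubert cells as slices for symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\renewcommand{\thesubsection}{\arabic{subsection}}

\subsection{Introduction}
Adams, Barbasch and Vogan \cite{ABV} index the irreducible representations of real reductive groups by equivariant local systems, and W. Soergel \cite{So01} has conjectured that a Koszul duality lies behind this indexing. The geometry involved comes down to the action of a symmetric subgroup $K\subseteq G$ on the flag variety $G/B$. R. Virk proved that the equivariant $\Ext$ groups between simple perverse sheaves for this action are pure and Tate \cite[Theorem 4.4]{Vi}. This note gives a simpler proof of that result, which is Theorem \ref{main} below.

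Purity comes from contracting slices. The Tate property is the harder half. Virk obtains it by generating all simple objects from `cuspidal' ones, and showing that cuspidals are clean. This rests on the work of Richardson-Springer \cite{RS} and Mars-Springer \cite{MS} on orbit closures, and on a four-case analysis in rank one. The motivic treatment \cite{SVW} follows the same plan. The corresponding statement for stalks goes back to Lusztig-Vogan \cite{LV}, who use representation theory. A geometric proof was given in \cite{MS}, and has been extended to loop spaces by Chen-Yi \cite{CY1, CY2}. The Hodge theoretic version of Davis-Vilonen \cite{DV} relies on a variant of Vogan's recursive determination of the duality operator \cite[Lemma 6.8]{Vo}.

Our argument rests on one observation: \emph{a contracting slice to a $K$-orbit can be chosen to be a Schubert cell}, for a Borel subgroup depending on the point (Proposition \ref{slice}). So every costalk of an equivariant complex is, up to shift and twist, its compactly supported cohomology on a Schubert cell. This cohomology can be computed one projective line at a time. It follows that a complex with Tate stalks has Tate costalks (Proposition \ref{key}). The support conditions defining an intersection complex then force its stalks to be Tate. No cuspidal objects appear, and neither does the combinatorics of the orbits.

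Several ingredients are borrowed. For $B$-orbits, the use of opposite Schubert cells as slices is due to Kazhdan-Lusztig \cite{KL}; compare also the description in \cite{RSW} of $\Ext$ between standard objects by intersections of opposite cells. Contracting slices for symmetric varieties were constructed in \cite[\S6.4]{MS}, and our cocharacter is modelled on that construction. Lemma \ref{line} and the final passage from stalks to $\Ext$ follow \cite{Vi}; both are proved here. What is new, to my knowledge, is the choice of a Schubert cell as the slice to a $K$-orbit, and its use to prove the Tate property.

\subsection{Conventions}\label{s:conventions}
Varieties and algebraic groups are over $\CC$, and all groups are linear. Sheaves are taken in the analytic topology, with coefficients in $\RR$ (for $\CC$, see footnote \ref{complex}). Functors are derived. The identity component of a group $L$ is $L^0$, the stabilizer of a point $x$ is $L_x$, and $H^*_L$ is the equivariant cohomology of a point. For an $L$-variety $Y$, let $D_L(Y)$ be the equivariant derived category of \cite{BL}, and let $\Ext^m_L(-,-)$ stand for $\Hom_{D_L(Y)}(-,-[m])$.

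The inclusion of a locally closed subvariety $Z$ is denoted $i_Z$, and $H^*_c(Z;\cA)$ abbreviates $H^*_c(Z;i_Z^*\cA)$. The \emph{stalk} and \emph{costalk} of $\cA$ at a point $x$ are $H^*(i_x^*\cA)$ and $H^*(i_x^!\cA)$.

\subsection{$\mathbf{B\backslash G/K}$}\label{s:bgk}
Fix a connected reductive group $G$, a Borel subgroup $B$, and an involution $\theta$ of $G$. Put $K=G^{\theta}$ and $X=G/B$. The group $K$ may be disconnected. We need two standard facts:
\begin{enumerate}
\item $K$ has finitely many orbits in $X$ (see \cite[\S6]{MS});
\item every Borel subgroup $B_1$ contains a $\theta$-stable maximal torus of $G$.\footnote{
The $\theta$-stable group $B_1\cap\theta(B_1)$ contains a maximal torus of $G$, and a semisimple automorphism of a linear algebraic group stabilizes some maximal torus \cite[Theorem 7.5]{St}.}
\end{enumerate}
By a \emph{Schubert cell} we mean an orbit in $X$ of \emph{any} Borel subgroup of $G$.

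\begin{prop}\label{slice}
For each $x\in X$ there are a Schubert cell $S$ containing $x$, and a cocharacter $\mu\colon\CC^*\to K$ whose image stabilizes $S$, such that:
\begin{enumerate}
\item[(a)] $S$ is $\CC^*$-equivariantly isomorphic to a vector space with strictly positive weights, with $x$ as the origin;
\item[(b)] the action map $K\times S\to X$ is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a $\theta$-stable maximal torus $T$ in the Borel subgroup $G_x$. Write $\fg$, $\fk$, $\fb_x$ for the Lie algebras of $G$, $K$, $G_x$. Let $\Phi^+$ be the set of roots of $T$ that do \emph{not} occur in $\fb_x$. Pick a cocharacter $\lambda$ of $T$ that is strictly positive on $\Phi^+$, and put
\[ \mu=\lambda+\theta\lambda. \]
Then $\mu$ takes values in $T\cap K$. For $r\gg0$, the cocharacter $r\mu-\lambda$ is regular. Let $B'\supseteq T$ be the Borel subgroup on whose roots it is positive, let $\fb'$ be the Lie algebra of $B'$, and set $S=B'\cdot x$.

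By the Bruhat decomposition, $S$ is $T$-equivariantly isomorphic to the product of the root subgroups of $B'$ whose roots lie in $\Phi^+$. Each such root $\alpha$ satisfies $r\langle\alpha,\mu\rangle>\langle\alpha,\lambda\rangle>0$. This proves (a).

If a root $\alpha$ occurs in neither $\fb_x$ nor $\theta\fb_x$, then $\alpha$ and $\theta\alpha$ both lie in $\Phi^+$. Hence $\langle\alpha,\mu\rangle>0$, and $\alpha$ occurs in $\fb'$. Moreover $\theta\fb_x\subseteq\fk+\fb_x$, because $\theta\xi=(\xi+\theta\xi)-\xi$. Therefore
\[ \fg=\fb'+\fb_x+\theta\fb_x=\fb'+\fb_x+\fk. \]
This says that $K\times S\to X$ is smooth at $(1,x)$. Its smooth locus is open and stable under left translation by $K$, so it has the form $K\times S_0$ with $S_0$ open in $S$. It is also stable under $(k,z)\mapsto(k\mu(t)^{-1},\mu(t)z)$. Thus $S_0$ is a $\CC^*$-stable neighbourhood of $x$, and $S_0=S$ by (a).
\end{proof}

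\subsection{Mixed structures}\label{s:mixed}
Let $DM(Y)$ be the bounded derived category of mixed Hodge modules on $Y$. Let $DM_K(Y)$ be its equivariant version, formed using finite dimensional approximations to the Borel construction. We use the six operations freely and suppress the forgetful functor $DM_K(Y)\to DM(Y)$.

A graded mixed Hodge structure $H^*$ is \emph{Tate} if its Hodge numbers $h^{p,q}$ vanish for $p\neq q$. It is \emph{pure of weight $n$} if each $H^m$ is pure of weight $n+m$. Both properties are inherited by subquotients and extensions, and neither is affected by the operation $[2c](c)$. We will quote three general results.
\begin{description}
\item[Weights] The functors $f^*$ and $f_!$ preserve `weights $\leq n$', and $f^!$ preserves `weights $\geq n$'. The intersection complex of a polarizable variation of weight $0$ on a smooth variety of dimension $d$ is pure of weight $d$ \cite[\S4.5]{Sa}.
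\item[Contraction] Let $\CC^*$ act on a vector space $S$ with strictly positive weights. Suppose that the pullbacks of $\cA\in DM(S)$ along the action and projection maps $\CC^*\times S\to S$ are isomorphic. Then the natural map $H^*(i_0^!\cA)\to H^*_c(S;\cA)$ is an isomorphism \cite[Proposition 1]{Sp}.\footnote{
The map respects Hodge structures, so only the underlying sheaves matter. If the weights are $n_k$, the homeomorphism $z_k\mapsto z_k|z_k|^{1/n_k-1}$ makes $\RR_{>0}$ act by scalars, and the statement becomes \cite[Proposition 3.7.5]{KS}.}
\item[Classifying spaces] For a connected group $L$, the ring $H^*_L$ is Tate and pure of weight $0$ \cite[\S9.1]{D}.
\end{description}

\begin{lemma}\label{transverse}
Let $Y$ be a smooth equidimensional $K$-variety, and $S\subseteq Y$ a smooth subvariety of codimension $c$ such that the action map $a\colon K\times S\to Y$ is smooth. Then $i_S^!\cA\simeq i_S^*\cA[-2c](-c)$ for all $\cA\in DM_K(Y)$.
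\end{lemma}
\begin{proof}
Let $p\colon K\times S\to S$ be the projection. Equivariance gives $a^*\cA\simeq p^*i_S^*\cA$. The maps $a$ and $p$ are smooth, of relative dimensions $\dim K-c$ and $\dim K$. Hence $a^!\cA\simeq p^!i_S^*\cA[-2c](-c)$. Now take the $!$-restriction to $\{1\}\times S$.
\end{proof}
The lemma applies in particular when $Y$ is a single orbit and $S$ is a point.

For a simple reflection $s$, let $P_s\supseteq B$ be the minimal parabolic attached to $s$, and $\pi_s\colon X\to G/P_s$ the projection.

\begin{lemma}\label{line}
If $\cA\in DM_K(X)$ has Tate stalks, then so does $\pi_s^*\pi_{s*}\cA$.\footnote{
Compare \cite[Lemma 4.1]{Vi}, where the idea is attributed to R. MacPherson via \cite[Lemma 3.2.3]{So00}. The proof here avoids classifying the orbits in $\PP^1$.}
\end{lemma}
\begin{proof}
By proper base change, we must show that $H^*_c(C;\cA)$ is Tate for each fibre $C=\pi_s^{-1}(y)\simeq\PP^1$. The group $K_y$ has finitely many orbits in $C$, so $K_y^0$ acts non-trivially. Since $K^0_y$ is generated by subgroups isomorphic to $\GG_a$ or $\GG_m$, one such subgroup $R$ moves some point $z\in C$. The orbit map $R\to R\cdot z$ is a finite covering, and the pullback of $\cA$ to $R$ is constant by equivariance. So pullback gives an embedding
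\[ H^*_c(R\cdot z;\cA)\hookrightarrow H^*_c(R)\otimes H^*(i_z^*\cA), \]
whose target is Tate. The complement of $R\cdot z$ in $C$ is finite, and contributes only stalks of $\cA$.
\end{proof}

\begin{lemma}\label{cell}
If $\cA\in DM_K(X)$ has Tate stalks, then $H^*_c(S;\cA)$ is Tate for every Schubert cell $S$.
\end{lemma}
\begin{proof}
We induct on $\dim S$, treating all $\cA$ at once. If $S$ is a point, this is the hypothesis. Otherwise write $S=gBuB/B$, with $g\in G$ and $u\neq1$ in the Weyl group. Choose a simple reflection $s$ with $us<u$, and put $S'=gBusB/B$. Then $\pi_s$ maps $S'$ isomorphically onto its image, and $\pi_s^{-1}\pi_s(S')=S\sqcup S'$, with $S$ open. By base change, $H^*_c(\pi_s^{-1}\pi_s(S');\cA)=H^*_c(S';\pi_s^*\pi_{s*}\cA)$. So there are exact sequences
\[ H^{m-1}_c(S';\cA)\to H^m_c(S;\cA)\to H^m_c(S';\pi_s^*\pi_{s*}\cA). \]
The outer terms are Tate, by Lemma \ref{line} and the induction hypothesis.
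\end{proof}

\begin{prop}\label{key}
Let $\cA\in DM_K(X)$.
\begin{enumerate}
\item[(a)] If $\cA$ has Tate stalks, then it has Tate costalks.
\item[(b)] If $\cA$ is pure of weight $n$, then so are its stalks and costalks.
\end{enumerate}
\end{prop}
\begin{proof}
Given $x\in X$, take $S$ as in Proposition \ref{slice}, and let $c$ be its codimension. As $\mu$ takes values in $K$, the contraction statement applies to $i_S^*\cA$. Combined with Lemma \ref{transverse}, it gives
\begin{equation}\label{formula}\tag{$\ast$}
H^m(i_x^!\cA)\simeq H^{m-2c}_c(S;\cA)(-c).
\end{equation}
Now (a) follows from Lemma \ref{cell}. In the situation of (b), the left side of \eqref{formula} has weights $\geq n+m$, and the right side has weights $\leq n+m$. So the costalks are pure of weight $n$. For the stalks, apply this to the Verdier dual of $\cA$.
\end{proof}

Let $V_{\tau}$ be an irreducible $K$-equivariant local system on an orbit $w\subseteq X$, and put $d_{\tau}=\dim w$. The monodromy of $V_{\tau}$ is finite, so placing it in Hodge type $(0,0)$ makes it a polarizable variation of weight $0$.\footnote{\label{complex}
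Complex coefficients give nothing new. With $T$ as in the proof of Proposition \ref{slice}, the group $K_x$ is the semidirect product of $T^{\theta}$ and a unipotent group, and $t^2=t\theta(t)\in(T^{\theta})^0$ for $t\in T^{\theta}$. So $K_x/K_x^0$ is killed by $2$, all its complex representations are defined over $\RR$, and one may simply extend scalars.}
Its intersection complex
\[ \cL_{\tau}=(i_w)_{!*}V_{\tau}[d_{\tau}]\in DM_K(X) \]
is pure of weight $d_{\tau}$. If $x$ lies in an orbit $v\subseteq\overline{w}-w$ of dimension $e$, then the support conditions for an intermediate extension \cite[\S2.1]{BBD} read
\begin{equation}\label{support}\tag{$\ast\ast$}
H^m(i_x^*\cL_{\tau})=0\ \text{ for } m\geq-e,\qquad H^m(i_x^!\cL_{\tau})=0\ \text{ for } m\leq e.
\end{equation}

\begin{prop}\label{ptwise}
The stalks and costalks of $\cL_{\tau}$ are Tate and pure of weight $d_{\tau}$.
\end{prop}
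\begin{proof}
By Proposition \ref{key}, we need only show that the stalks are Tate. Let $x$ lie in an orbit $v$ of dimension $e$, and use descending induction on $e$. The claim is clear on $w$ and off $\overline{w}$, so assume $v\subseteq\overline{w}-w$.

Let $U$ be the union of the orbits of dimension $>e$, and $Z$ its complement. Then $U$ is open in $X$, and $v$ is open in $Z$. By induction, $\cA=i_{U!}i_U^*\cL_{\tau}$ has Tate stalks. By Proposition \ref{key}(a), it has Tate costalks. Apply $i_x^!$ to the distinguished triangle $\cA\to\cL_{\tau}\to i_{Z*}i_Z^*\cL_{\tau}\leadsto$. The third term can be computed on $v$, using Lemma \ref{transverse} for $\{x\}\subseteq v$. The result is a distinguished triangle
\[ i_x^!\cA\to i_x^!\cL_{\tau}\to i_x^*\cL_{\tau}[-2e](-e)\leadsto \]
and hence exact sequences
\[ H^{m+2e}(i_x^!\cL_{\tau})\to H^m(i_x^*\cL_{\tau})(-e)\to H^{m+2e+1}(i_x^!\cA). \]
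By \eqref{support}, the middle term vanishes if $m\geq-e$, and the left term vanishes if $m<-e$. In both cases the middle term embeds in the right term, which is Tate.
\end{proof}

Let $B\times K$ act on $G$ by $(b,k)\cdot g=bgk^{-1}$. The map $g\mapsto g^{-1}B$ identifies $D_{B\times K}(G)$ with $D_K(X)$, and likewise for the mixed categories. Passing from $X$ to $G$ shifts every $\cL_{\tau}$ by $\dim B$ and adds $\dim B$ to every $d_{\tau}$. This changes neither the $\Ext$ groups nor the differences $d_{\gamma}-d_{\tau}$. The $\Ext$ groups between the underlying perverse sheaves get their Hodge structure from the identification
\[ \Ext^{\bullet}_{B\times K}(\cL_{\tau},\cL_{\gamma})=H^*_K(X;\sHom(\cL_{\tau},\cL_{\gamma})). \]

\begin{thm}[{\cite[Theorem 4.4]{Vi}}]\label{main}
For all $\tau$ and $\gamma$, the graded Hodge structure $\Ext^{\bullet}_{B\times K}(\cL_{\tau},\cL_{\gamma})$ is pure of weight $d_{\gamma}-d_{\tau}$ and Tate.
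\end{thm}
\begin{proof}
Call a graded Hodge structure \emph{good} if it is Tate and pure of weight $d_{\gamma}-d_{\tau}$. Put $\cF=\sHom(\cL_{\tau},\cL_{\gamma})$. Since $i_x^!\cF\simeq\sHom(i_x^*\cL_{\tau},i_x^!\cL_{\gamma})$, Proposition \ref{ptwise} shows that the costalks of $\cF$ are good.

If $Z\subseteq X$ is closed and $K$-stable, and $v$ is an orbit open in $Z$, there are exact sequences
\[ H^m_K(Z-v;i_{Z-v}^!\cF)\to H^m_K(Z;i_Z^!\cF)\to H^m_K(v;i_v^!\cF). \]
So it suffices to show that $H^*_K(v;i_v^!\cF)$ is good for each orbit $v$. Pick $x\in v$, and let $F$ be the $*$-restriction of $i_v^!\cF$ to $x$. By Lemma \ref{transverse}, $F\simeq i_x^!\cF[2e](e)$ with $e=\dim v$. Hence $H^*(F)$ is good. As $v=K/K_x$, and $K_x/K_x^0$ is finite,
\[ H^*_K(v;i_v^!\cF)=H^*_{K_x}(\{x\};F)\subseteq H^*_{K_x^0}(\{x\};F). \]
Since $K_x^0$ is connected, the truncations of $F$ give a spectral sequence of mixed Hodge structures
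\[ E_2^{p,q}=H^p_{K_x^0}\otimes H^q(F)\ \Longrightarrow\ H^{p+q}_{K_x^0}(\{x\};F). \]
The ring $H^*_{K_x^0}$ is Tate and pure of weight $0$. So $E_2$, graded by total degree, is good, and therefore so is the abutment.
\end{proof}

\begin{cor}[{\cite[Corollaries 4.5 and 4.6]{Vi}}]
If $m+d_{\tau}+d_{\gamma}$ is odd, then $\Ext^m_{B\times K}(\cL_{\tau},\cL_{\gamma})=0$. The equivariant cohomology of each $\cL_{\gamma}$ is concentrated in degrees of a single parity.
\end{cor}
\begin{proof}
A pure Tate Hodge structure of odd weight is zero. For the second claim, take $\cL_{\tau}$ to be the shifted constant sheaf.
\end{proof}

\subsection{Informal remarks}\label{s:remarks}
Nothing above depends on the following comments.
\begin{enumerate}
\item The cell $S$ consists of the flags in a given relative position to the point $x'\in X$ fixed by $B'$. So $H^*_c(S;\cA)$ is the stalk at $x'$ of the convolution of $\cA$ with a standard object of the Hecke category (see \cite[\S5]{Vi}). In these terms, \eqref{formula} says that each costalk of $\cA$ is a stalk of a Hecke translate of $\cA$. This is why Verdier duality does not have to be determined by a recursion.
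\item Let $G=SL_2$, with $K$ the diagonal torus. For $x\in\CC^*\subseteq\PP^1$ the cocharacter $\mu$ is trivial and $S=\{x\}$. For $x=0$ we get $S=\CC$. If $\cA$ is the extension by zero of an equivariant local system $V$ on $\CC^*$, then \eqref{formula} identifies its costalk at $0$ with $H^*_c(\CC^*;V)$. This vanishes for the non-trivial irreducible $V$, which is the first example of a clean cuspidal. The proof above never needs to single out such objects.
\item Saito's formalism, the contraction statement, Deligne's result on $H^*_L$ and the finiteness of the orbit set are inputs shared with \cite{Vi}. The inputs no longer needed are the theorem on the closure order \cite[Theorem 4.6]{RS}, the classification of orbit types in rank one, the description of orbit closures in \cite[\S7.2.1]{MS}, the cleanness of cuspidals \cite[Lemma 7.4.1]{MS}, and the decomposition of $\pi_s^*\pi_{s*}\cL_{\tau}$ into simple summands. The slices that \cite{Vi} quotes from \cite[\S6.4]{MS} are replaced by Proposition \ref{slice}.
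\end{enumerate}

\begin{thebibliography}{RSW}
\bibitem[ABV]{ABV} J. Adams, D. Barbasch, D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. \textbf{104}, Birkh\"auser (1992).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem[BL]{BL} J. Bernstein, V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer (1994).
\bibitem[CY1]{CY1} T.-H. Chen, L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties}, arXiv:2310.20006.
\bibitem[CY2]{CY2} T.-H. Chen, L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases}, arXiv:2609.39079.
\bibitem[DV]{DV} D. Davis, K. Vilonen, \emph{Mixed Hodge modules and real groups}, arXiv:2202.08797.
\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).
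\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer (1990).
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36}, AMS (1980).
\bibitem[LV]{LV} G. Lusztig, D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. \textbf{71} (1983).
\bibitem[MS]{MS} J. G. M. Mars, T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory \textbf{2} (1998).
\bibitem[RS]{RS} R. W. Richardson, T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).
\bibitem[RSW]{RSW} S. Riche, W. Soergel, G. Williamson, \emph{Modular Koszul duality}, arXiv:1209.3760.
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).
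\bibitem[So00]{So00} W. Soergel, \emph{On the relation between intersection cohomology and representation theory in positive characteristic}, J. Pure Appl. Algebra \textbf{152} (2000).
\bibitem[So01]{So01} W. Soergel, \emph{Langlands' philosophy and Koszul duality}, in: Algebra -- representation theory (Constanta, 2000), Kluwer (2001).
\bibitem[SVW]{SVW} W. Soergel, R. Virk, M. Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.
\bibitem[Sp]{Sp} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984).
\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\bibitem[Vi]{Vi} R. Virk, \emph{Some geometric facets of the Langlands correspondence for real groups}, arXiv:1312.7483.
\bibitem[Vo]{Vo} D. Vogan, \emph{Irreducible characters of semisimple Lie groups III. Proof of Kazhdan-Lusztig conjecture in the integral case}, Invent. Math. \textbf{71} (1983).
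\end{thebibliography}
\end{document}
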